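# The Structure of Short Minimal Linear Codes

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $n(k;q)$ be the least length of a minimal linear code of dimension $k$ over $\mathbb F_q$. Fix $k\ge3$ and let $q$ be large. Our first objective is to characterize all minimal codes of length at most $(k-1)q+q^{1-1/(k-1)+\varepsilon}$, where $\varepsilon=\varepsilon(k)>0$. They are exactly the codes whose columns contain $k-1$ independent subgeometries of order $q^{1/(k-1)}$. Our second objective is the resulting bound $n(k;q)\ge (k-1)\sum_{i=0}^{k-1}q^{i/(k-1)}$. Our third objective is an exact value. Together with a construction of Bartoli, Cossidente, Marino and Pavese, the bound gives $n(4;r^3)=3(r^3+r^2+r+1)$ for every sufficiently large prime power $r$. The proofs use additive combinatorics and work in every characteristic.

## 1. Introduction

Throughout, $q$ is a prime power, and an $[n,k]_q$ code is a subspace of $\mathbb F_q^n$ of dimension $k$. The code is *minimal* if the support of one nonzero codeword contains the support of another only when the two are proportional. Such codes are used in secret sharing.

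Lu, Wu and Cao [14] asked for which parameters minimal codes exist. They showed that there is a threshold $n(k;q)$ such that an $[n,k]_q$ minimal code exists precisely when $n\ge n(k;q)$. They also proved $n(2;q)=q+1$, and posed the problem of finding $n(k;q)$ for $k\ge3$. The standard lower bound is now the following.

**Lemma 1.1** (Alfarano–Borello–Neri–Ravagnani [3]). *For $k\ge2$, every $[n,k]_q$ minimal code has minimum distance at least $(k-1)(q-1)+1$, and $n\ge(k-1)(q+1)$.*

For fixed $q$ and $k\to\infty$ this was improved in [7, 16]. In the other direction, $n(k;q)\le 2k(q+1)$; see [7].

Exact values are scarce. In dimension three, minimal codes correspond to double blocking sets of the plane, and Ball and Blokhuis [4] proved $n(3;r^2)=2(r^2+r+1)$ for $r\ge5$. In dimension four there is a construction close to the bound of Lemma 1.1.

**Lemma 1.2** (Bartoli–Cossidente–Marino–Pavese [6]). *For every prime power $r$ there is a $[3(r^3+r^2+r+1),4]_{r^3}$ minimal code.*

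Both examples are built from subgeometries. Put
$$m=k-1,\qquad r=q^{1/m},\qquad \theta=1+r+\dots+r^m .$$
In general $r$ is only a real number. If it is an integer, then $\mathbb F_r\subseteq\mathbb F_q$, and a *subgeometry* means an image of $\mathrm{PG}(m,r)$ under a projectivity of $\mathrm{PG}(m,q)$. We call subgeometries $\Sigma_1,\dots,\Sigma_m$ *independent* if every choice of points $P_i\in\Sigma_i$ is linearly independent. Independent subgeometries are pairwise disjoint, and their union defines a minimal code of length $m\theta$. Adriaensen, Sziklai and Weiner [1] proposed this construction for general $k$.

Our first objective is to show that there is no other way to get a minimal code of about this length.

**Theorem 1.3.** *For each $k\ge3$ there are $\varepsilon>0$ and $q_0$ with the following property. Let $q\ge q_0$ and*
$$n\le mq+q^{1-1/m+\varepsilon}.$$
*Then an $[n,k]_q$ code is minimal if and only if $r$ is an integer and the columns of a generator matrix, viewed as points of $\mathrm{PG}(m,q)$, contain $m$ independent subgeometries.*

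Our second objective is a lower bound, together with its case of equality.

**Theorem 1.4.** *For $k\ge3$ and $q\ge q_0(k)$,*
$$n(k;q)\ge (k-1)\Big(q+q^{\frac{k-2}{k-1}}+q^{\frac{k-3}{k-1}}+\dots+1\Big).$$
*Equality holds if and only if $r$ is an integer and $\mathrm{PG}(m,q)$ has $m$ independent subgeometries. Otherwise $n(k;q)>mq+q^{1-1/m+\varepsilon}$.*

Our third objective is to answer the question of [14] in dimension four for all large cubes.

**Corollary 1.5.** *Let $q$ be sufficiently large.*

1. *If $q=r^3$ is a cube, then $n(4;q)=3(r^3+r^2+r+1)$. Every minimal code of this length and dimension comes from three independent subgeometries.*
2. *If $q$ is not a cube, then $n(4;q)>3q+q^{2/3+\varepsilon}$, where $\varepsilon>0$ is an absolute constant.*

To our knowledge, $n(k;q)$ was not previously known for infinitely many $q$ in any dimension $k\ge4$.

These results follow from a structure theorem for multiple blocking sets, Theorem 4.3. The closest earlier results are those of Blokhuis, Storme and Szőnyi [8] and of Barát and Storme [5]. They describe $t$-fold blocking sets by means of lines and Baer subplanes, for sizes up to about $tq+c\,q^{2/3}$ with $c\le1$. The sets in Lemma 1.2 already lie beyond that range. Related work includes the congruences of [12] and, for $t=1$, the theory of small blocking sets [17, 18].

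That theory rests on polynomial methods. We argue differently, using sum-product techniques from [9, 10]. For their use in incidence problems over arbitrary finite fields, see also [15].

Section 2 collects the facts we need. Section 3 finds a subgeometry in a point set with many rich lines. Section 4 proves Theorems 1.3 and 1.4. Section 5 gives two applications, and Section 6 says what remains open.

## 2. Preliminaries

From now on $m\ge2$ is fixed, and $r$ and $\theta$ are as above.

### 2.1. Codes and point sets

The nonzero columns of a generator matrix of an $[n,m+1]_q$ code determine a spanning set $D$ of at most $n$ points of $\mathrm{PG}(m,q)$. Conversely, a spanning set $D$ defines a code $\mathcal C(D)$ of length $|D|$. Its nonzero weights are the numbers $|D\setminus H|$, where $H$ runs over the hyperplanes.

**Lemma 2.1** ([14]; see also [2, 19]). *The code is minimal if and only if $D\cap H$ spans $H$ for every hyperplane $H$.*

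In particular, zero columns and repeated points have no effect on minimality. A *$t$-fold blocking set* is a set of points meeting every hyperplane at least $t$ times. The point set of a minimal code is thus an $m$-fold blocking set.

### 2.2. Subgeometries

**Lemma 2.2.** *Suppose that $r$ is an integer, and let $\Sigma$ be a subgeometry.*

1. *We have $|\Sigma|=\theta$. Each hyperplane contains at least one and at most $(q-1)/(r-1)$ points of $\Sigma$.*
2. *A line containing two points of $\Sigma$ contains exactly $r+1$. A point of $\Sigma$ lies on $(q-1)/(r-1)$ such lines, and any other point lies on at most one.*
3. *Two distinct subgeometries share at most $(m+1)(q-1)/(r-1)$ points.*

*Proof.* Take $\Sigma=\mathrm{PG}(m,r)$. The equation of a hyperplane restricts to a nonzero $\mathbb F_r$-linear map $\mathbb F_r^{m+1}\to\mathbb F_q$. Its kernel has dimension between $1$ and $m$, which gives (1).

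The lines in (2) are defined over $\mathbb F_r$, so a common point of two of them belongs to $\Sigma$. This gives (2).

A frame lies in only one subgeometry, so the intersection in (3) contains no frame. Hence it either lies in a hyperplane, or contains $m+1$ independent points and is covered by the $m+1$ hyperplanes that they determine. Now apply (1). ∎

### 2.3. Sumsets

For finite nonempty subsets $A,B$ of an abelian group, let $E(A,B)$ count the solutions of $a-b=a'-b'$ with $a,a'\in A$ and $b,b'\in B$. By Cauchy–Schwarz, $E(A,B)\ge|A|^2|B|^2/|A-B|$. The following facts are in [20, Chapters 2 and 6].

**Lemma 2.3.**

1. (Ruzsa) *$|A-C|\,|B|\le|A-B|\,|B-C|$.*
2. (Plünnecke–Ruzsa) *If $|A-B|\le L|A|$, then $|B\pm B\pm B|\le L^3|A|$ for every choice of signs.*
3. (Balog–Szemerédi–Gowers) *There is an absolute constant $c$ with the following property. If $|A|=|B|=N$ and $E(A,B)\ge N^3/L$, where $L\ge2$, then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|,|B'|\ge N/L^c$ and $|A'-B'|\le L^cN$.*

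For a nonempty set $Z\subseteq\mathbb F_q^m$ and $\xi\in\mathbb F_q$, define
$$w(\xi)=|Z-\xi Z|/|Z|.$$

**Lemma 2.4.** *We have $w(0)=1$, and $w(\xi^{-1})=w(\xi)$ for $\xi\ne0$. Moreover,*
$$w(\xi\eta)\le w(\xi)w(\eta),\qquad w(\xi\pm\eta)\le\big(w(1)+w(\xi)+w(\eta)\big)^3 .$$

*Proof.* The two identities are clear. For the product we may assume $\xi\neq0$, and we apply Lemma 2.3(1) to $Z$, $\xi Z$, $\xi\eta Z$. For the sum and difference, apply Lemma 2.3(2) with $A=Z$ and $B=Z\cup\xi Z\cup\eta Z$. ∎

## 3. Point sets with many rich lines

Let $K=q^\kappa$, where $\kappa>0$ is a small constant depending only on $m$, and let $q$ be large.

Let $D$ be a set of points of $\mathrm{PG}(m,q)$. A line is *rich* if it contains at least $r/K$ points of $D$. Two distinct points of $D$ are *adjacent* if they span a rich line, and $\deg P$ is the number of points adjacent to $P$. Since two points determine a line,
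$$\sum_{\ell\text{ rich}}|\ell\cap D|^2\le2|D|^2. \tag{3.1}$$

In this section we assume that $D$ and a subset $Y\subseteq D$ satisfy
$$|D|\le Kq,\qquad |D\cap H|\le q/\sqrt r\quad\text{for every hyperplane }H, \tag{3.2}$$
$$|Y|\ge q/K,\qquad \deg P\ge q/K\quad\text{for every }P\in Y. \tag{3.3}$$

We write $a\lesssim b$, or $b\gtrsim a$, if $a\le K^Cb$ for a constant $C\ge1$ depending only on $m$. Each estimate below is used a bounded number of times. So only finitely many constants $C$ occur, and none depends on $\kappa$. We fix $\kappa$ so that $C\kappa<1/(2m^2)$ for all of them. In particular, $r\lesssim1$ is false, and a quantity $\lesssim b/r$ is negligible beside a quantity $\gtrsim b$.

We first place a large part of $Y$ in a box.

**Proposition 3.1.** *In suitable affine coordinates there are sets $X\subseteq Y$ and $A_1,\dots,A_m\subseteq\mathbb F_q$ with*
$$X\subseteq A_1\times\dots\times A_m,\qquad |X|\gtrsim q,\qquad |A_i|\lesssim r .$$

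*Proof.* Given $Q\in Y$, choose $P_1,\dots,P_m$ adjacent to $Q$, one at a time, keeping $Q,P_1,\dots,P_m$ independent. At each step the excluded points lie in a hyperplane, so there are at least $q/K-q/\sqrt r\ge q/(2K)$ choices. By averaging over the at most $|D|^m$ tuples, some tuple $(P_1,\dots,P_m)$ arises from a set $X_0$ of $\gtrsim q$ points $Q$.

Take $\langle P_1,\dots,P_m\rangle$ as the hyperplane at infinity and the $P_i$ as the directions of the axes. Then $X_0\subseteq\mathbb F_q^m$. At most $M=2K^2q/r$ rich lines pass through $P_i$, and they cover $X_0$.

Put $s=|X_0|/(2mM)\gtrsim r$. As long as some axis-parallel line contains at least one but fewer than $s$ of the remaining points, delete those points. This happens at most $mM$ times, so the final set $X$ has $|X|\ge|X_0|/2$.

A nonempty subset of $\mathbb F_q^j$ that meets each axis-parallel line in $0$ or at least $s$ points has size at least $s^j$, by induction on $j$. Hence each value of the $i$-th coordinate on $X$ is taken at least $s^{m-1}$ times. The set $A_i$ of these values has size at most $|D|/s^{m-1}\lesssim r$. ∎

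Since $X$ lies in the box, each value of each coordinate is taken by $\lesssim r^{m-1}=q/r$ points of $X$.

The next proposition turns rich lines into additive structure. We pass from many pairs of sets to a single set $Z$ by a device from [9].

**Proposition 3.2.** *There is a set $Z\subseteq X$ with $|Z|\gtrsim q$ such that $w(\xi)\lesssim1$ for $\gtrsim r$ elements $\xi\in\mathbb F_q^*$.*

*Proof.* First we count collinear triples. Put $a_\ell=|\ell\cap X|$. By (3.3),
$$\sum_{\ell\text{ rich}}a_\ell\,|\ell\cap D|\ge\sum_{P\in X}\deg P\gtrsim q^2 .$$
Cauchy–Schwarz and (3.1) give $\sum_{\ell\text{ rich}}a_\ell^2\gtrsim q^2$.

By (3.1) there are $\lesssim q^2/r^2$ rich lines, so those with $a_\ell\le2$ contribute negligibly. So do the other lines on which some coordinate is constant, because only $\lesssim q^2/r$ pairs of points of $X$ agree in some coordinate. The remaining family $\mathcal L$ of rich lines satisfies
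$$\sum_{\ell\in\mathcal L}a_\ell^3\ge|\mathcal L|^{-1/2}\Big(\sum_{\ell\in\mathcal L}a_\ell^2\Big)^{3/2}\gtrsim q^2r. \tag{3.4}$$

Next we show that these triples concentrate on few ratios. For $\lambda\in\mathbb F_q\setminus\{0,1\}$, let $\tau(\lambda)$ count the pairs $(x,y)\in X^2$ that differ in every coordinate and satisfy $(1-\lambda)x+\lambda y\in X$. Since $a_\ell\ge3$ on $\mathcal L$, inequality (3.4) gives $\sum_\lambda\tau(\lambda)\gtrsim q^2r$.

Let $\tau_i(\lambda)$ count the pairs of distinct $a,b\in A_i$ with $(1-\lambda)a+\lambda b\in A_i$. Then
$$\tau\le\tau_1\cdots\tau_m,\qquad \tau_i\le|A_i|^2,\qquad \sum_\lambda\tau_i(\lambda)\le|A_i|^3 .$$
By Cauchy–Schwarz,
$$\sum_\lambda\sqrt{\tau(\lambda)}\lesssim r^{m-2}\sum_\lambda\sqrt{\tau_1(\lambda)\tau_2(\lambda)}\lesssim r^{m+1}=qr .$$
Put $\gamma=\sum\tau\big/\big(2\sum\sqrt\tau\big)$, so that $\gamma\gtrsim q$. The $\lambda$ with $\sqrt{\tau(\lambda)}<\gamma$ contribute at most half of $\sum\tau$. Since $\tau\le|X|^2\lesssim q^2$, there are $\gtrsim r$ values of $\lambda$ with $\tau(\lambda)\gtrsim q^2$.

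For each such $\lambda$ put $\xi=\lambda/(\lambda-1)$, and let $\Xi\subseteq\mathbb F_q^*$ be the set of these $\xi$. The pairs counted by $\tau(\lambda)$ satisfy $x-\xi y\in(1-\lambda)^{-1}X$. Hence
$$E(X,\xi X)\ge\tau(\lambda)^2/|X|\gtrsim|X|^3 .$$
Lemma 2.3(3) gives subsets $X_\xi,X'_\xi\subseteq X$ of size $\gtrsim q$ with $|X_\xi-\xi X'_\xi|\lesssim q$.

Finally we remove the dependence on $\xi$. Put $R_\xi=X_\xi\times X'_\xi\subseteq X^2$. By Cauchy–Schwarz,
$$\sum_{\xi,\eta\in\Xi}|R_\xi\cap R_\eta|\ge|X|^{-2}\Big(\sum_{\xi\in\Xi}|R_\xi|\Big)^2\gtrsim|\Xi|^2q^2 .$$
So we can fix $\eta\in\Xi$ such that $|R_\xi\cap R_\eta|\gtrsim q^2$ for $\gtrsim r$ elements $\xi$. Put $Z=X'_\eta$. For each of these $\xi$, both $U=X_\xi\cap X_\eta$ and $V=X'_\xi\cap X'_\eta$ have size $\gtrsim q$.

For sets of size $\gtrsim q$, write $A\sim B$ if $|A-B|\lesssim q$. This relation is symmetric and invariant under a common dilation. By Lemma 2.3(1) it is transitive along chains of bounded length. From $\eta Z\sim U\sim\eta V$ we get $Z\sim V$. Therefore
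$$\eta Z\sim U\sim\xi V\sim\xi Z,$$
which means that $w(\xi/\eta)\lesssim1$. ∎

We keep this set $Z$, and now look at one coordinate at a time.

**Proposition 3.3.** *Let $Z'\subseteq Z$ with $|Z'|\gtrsim q$, and let $1\le i\le m$. There is a set $A\subseteq A_i$ with the following properties.*

1. *Each element of $A$ is the $i$-th coordinate of $\gtrsim q/r$ points of $Z'$.*
2. *Each $\xi\ne0$ with $w(\xi)\lesssim1$ has $\gtrsim r^3$ representations $\xi=(a-b)/(c-d)$ with $a,b,c,d\in A$ and $c\ne d$.*

*In particular, only $\lesssim r$ elements $\xi$ satisfy any given bound $w(\xi)\lesssim1$.*

*Proof.* Let $A$ consist of the values taken by the $i$-th coordinate at least $\sigma=|Z'|/(2|A_i|)$ times on $Z'$. Then (1) holds. These values account for at least half of $Z'$, and each accounts for $\lesssim q/r$ points. So $|A|\gtrsim r$.

Each element of $A-\xi A$ is the $i$-th coordinate of at least $\sigma$ points of $Z-\xi Z$. Thus $|A-\xi A|\lesssim r$, and $E(A,\xi A)\gtrsim r^3$. This energy counts the solutions of $a-\xi c=b-\xi d$, and only $|A|^2\lesssim r^2$ of them have $c=d$. This proves (2).

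The last assertion follows by taking $Z'=Z$, since there are only $|A|^4\lesssim r^4$ quadruples. ∎

A subfield now appears, by the quotient-set argument of sum-product theory; see [10] and [20, Section 2.8].

**Proposition 3.4.** *The number $r$ is an integer, and $w(\xi)\lesssim1$ for all $\xi\in\mathbb F_r$.*

*Proof.* Let $S$ be the set of $\gtrsim r$ elements given by Proposition 3.2, and put
$$F=\Big\{\frac{a-b}{c-d}:\ a,b,c,d\in S,\ c\ne d\Big\}.$$
By Lemma 2.4, $w(1)\le w(a)^2\lesssim1$ for $a\in S$. Hence $w\lesssim1$ on all elements obtained from $S$ by a bounded number of field operations. This includes $F$, so $|F|\lesssim r$ by Proposition 3.3.

Let $\xi$ be an element of $S$, or a difference or product of two elements of $F$. Suppose that $\xi\notin F$. Then the $|S|^2$ elements $a+\xi c$ with $a,c\in S$ are distinct, and $w\lesssim1$ on all of them. Proposition 3.3 gives $r^2\lesssim r$, which is false. So $\xi\in F$.

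Since also $1\in F$, the set $F$ is a subring of $\mathbb F_q$, hence a subfield. It contains $S$, so $r\lesssim|F|\lesssim r$. Write $|F|=q^{1/d}$ with $d$ a positive integer. Then $|1/d-1/m|<1/(2m^2)$, which forces $d=m$. ∎

**Theorem 3.5.** *Under (3.2) and (3.3), for large $q$, the number $r$ is an integer and some subgeometry contains at least $q^{1-1/(4m)}$ points of $Y$.*

*Proof.* We construct sets $Z=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_m$, all of size $\gtrsim q$.

Given $Z_{i-1}$, take the set $A$ of Proposition 3.3 for the $i$-th coordinate. By Proposition 3.4, there are $\gtrsim r^4$ quadruples in $A^4$ with $(a-b)/(c-d)\in\mathbb F_r^*$. Since $|A|^3\lesssim r^3$, we can fix $b,c,d$ so that
$$T_i=b+(c-d)\mathbb F_r$$
contains $\gtrsim r$ elements of $A$. Let $Z_i$ consist of the points of $Z_{i-1}$ whose $i$-th coordinate lies in $T_i$. Then $|Z_i|\gtrsim r\cdot q/r=q$.

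The set $Z_m$ lies in $T_1\times\dots\times T_m$. This product is the image of $\mathbb F_r^m$ under an invertible affine map, so it lies in a subgeometry. By the choice of $\kappa$, we have $|Z_m|\ge q^{1-1/(2m^2)}\ge q^{1-1/(4m)}$. ∎

## 4. The length of minimal linear codes

We keep $\kappa$, $K$ and the notion of a rich line from Section 3. Note that $\kappa\le1/(4m)$. Put $\varepsilon=\kappa/2$.

Fix $t\ge1$. In this section $o(\cdot)$ and $O(\cdot)$ refer to $q\to\infty$ with $m$ and $t$ fixed. Let $D$ be a $t$-fold blocking set of $\mathrm{PG}(m,q)$ such that
$$|D|\le tq+q^{1-1/m+\varepsilon},\qquad |D\cap H|\le q/\sqrt r\quad\text{for every hyperplane }H. \tag{4.1}$$
Two propositions lead to the structure of $D$. The first refines the counting of secants that goes back to Bruen [11].

**Proposition 4.1.** *We have $|D|=(t+o(1))q$ and $\sum_{P\in D}\deg P\ge(t-o(1))q^2$.*

*Proof.* Let $H$ be a uniformly random hyperplane, and put $j=|D\cap H|\ge t$. The probability that $H$ contains $i$ given independent points is
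$$\pi_i=\frac{q^{m+1-i}-1}{q^{m+1}-1}\le q^{-i}\qquad(i=1,2,3),$$
and $\pi_2=(1+o(1))q^{-2}$. From $t\le\mathbb E j\le|D|/q$ and (4.1) we obtain $|D|=(t+o(1))q$ and
$$\mathbb E(j-t)\le\sqrt K/r,\qquad \mathbb E\,j(j-1)=t^2+o(1).$$

Call $H$ *heavy* if $j\ge2r/K$. If $H$ is not heavy, then
$$j(j-1)=t(t-1)+(j-t)(j+t-1)\le t(t-1)+\frac{4r}{K}(j-t).$$
So these hyperplanes contribute at most $t(t-1)+4/\sqrt K$ to $\mathbb E\,j(j-1)$. Hence
$$\mathbb E\big[j(j-1)\,\mathbf 1_{H\text{ heavy}}\big]\ge t-o(1). \tag{4.2}$$

In a heavy hyperplane, an ordered pair of distinct nonadjacent points of $D$ extends to a noncollinear triple of $D\cap H$ in at least $r/K$ ways. The expected number of ordered noncollinear triples in $D\cap H$ is at most $|D|^3\pi_3=O(1)$. Thus nonadjacent pairs contribute $O(K/r)=o(1)$ to (4.2). Adjacent pairs contribute at most $q^{-2}\sum_P\deg P$, and the result follows. ∎

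**Proposition 4.2.** *For large $q$, the number $r$ is an integer, and there are $t$ subgeometries that together contain all but $o(q)$ points of $D$.*

*Proof.* Start with the set of all points of degree at least $q/K$. While at least $q/K$ of them remain, apply Theorem 3.5 to the remaining set, and remove from it all points of the subgeometry obtained.

This produces distinct subgeometries $\Sigma_1,\dots,\Sigma_N$ and disjoint removed sets $D_a\subseteq D\cap\Sigma_a$, where $N=O(q^{1/(4m)})$. The points of $D$ outside $\bigcup D_a$ have total degree at most $2|D|q/K=o(q^2)$. By Proposition 4.1 we have $N\ge1$, so $r$ is an integer.

For a fixed $a$, we count the adjacent pairs $(P,Q)$ with $P\in D_a$ and $Q\notin\Sigma_a$.

- If the line $PQ$ contains two points of $\Sigma_a$, then $Q$ determines this line by Lemma 2.2(2). There are at most $|D|(r+1)$ such pairs.
- Otherwise the line determines $P$. By (3.1), there are at most $\sum_{\ell\text{ rich}}|\ell\cap D|\le2|D|^2K/r$ such pairs.

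Summed over $a$, both counts are $o(q^2)$. Proposition 4.1 therefore gives
$$(t-o(1))q^2\le\sum_a|D_a|\,|D\cap\Sigma_a|=\theta\sum_a|D_a|-\sum_a|D_a|\,|\Sigma_a\setminus D| .$$
Here $\theta=(1+o(1))q$ and $\sum_a|D_a|\le(t+o(1))q$. It follows that, for some positive $\delta=o(1)$,
$$\sum_a|D_a|=(t+o(1))q,\qquad \sum_a|D_a|\,|\Sigma_a\setminus D|\le\delta^2q^2 .$$

Call $\Sigma_a$ *good* if $|\Sigma_a\setminus D|\le\delta q$. The sets $D_a$ with $\Sigma_a$ not good have total size at most $\delta q$. So the good subgeometries contain all but $o(q)$ points of $D$, and there are at least $t$ of them. By Lemma 2.2(3), any $t+1$ good subgeometries would contain $(t+1-o(1))q$ points of $D$. Hence there are exactly $t$. ∎

The blocking property turns this approximate description into an exact containment.

**Theorem 4.3.** *Let $m\ge2$, $t\ge1$ and $q\ge q_0(m,t)$. If a $t$-fold blocking set $D$ of $\mathrm{PG}(m,q)$ satisfies (4.1), then $r$ is an integer and $D$ contains $t$ pairwise disjoint subgeometries.*

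*Proof.* Let $\Sigma_1,\dots,\Sigma_t$ be given by Proposition 4.2, and let $B$ be their union. Fix $P\in B$, and choose a hyperplane $H$ through $P$ uniformly at random. Any other given point lies in $H$ with probability $\pi_2/\pi_1\le1/q$. We use Lemma 2.2 to bound three kinds of events.

- If $P\in\Sigma_a$, then $H$ contains a second point of $\Sigma_a$ only if it contains one of the $(q-1)/(r-1)$ lines joining $P$ to $\Sigma_a\setminus\{P\}$. This has probability at most $1/(r-1)$.
- If $P\notin\Sigma_a$, then $|H\cap\Sigma_a|$ is always at least $1$ and has mean at most $\theta/q$. So it exceeds $1$ with probability at most $\theta/q-1=o(1)$.
- The probability that $H$ meets $D\setminus B$ is at most $|D\setminus B|/q=o(1)$.

For large $q$, some hyperplane $H$ through $P$ therefore misses $D\setminus B$ and meets each $\Sigma_a$ in a single point. Since $|D\cap H|\ge t$, these $t$ points are distinct and all belong to $D$. The point $P$ is among them. Hence $P\in D$, and $P$ lies in only one $\Sigma_a$. As $P\in B$ was arbitrary, the theorem follows. ∎

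We can now return to codes.

*Proof of Theorem 1.3.* Let $D$ be the point set of the code.

Suppose first that $D$ contains $m$ independent subgeometries. Every hyperplane contains a point of each by Lemma 2.2(1), and these $m$ points span it. The code is minimal by Lemma 2.1.

Conversely, suppose that the code is minimal. Then $\mathcal C(D)$ is minimal and $D$ is an $m$-fold blocking set. By Lemma 1.1, every hyperplane $H$ satisfies
$$|D\cap H|\le|D|-m(q-1)\le q^{1-1/m+\varepsilon}+m\le q/\sqrt r .$$
By Theorem 4.3 with $t=m$, the set $D$ contains disjoint subgeometries $\Sigma_1,\dots,\Sigma_m$. It has only $o(q)$ further points.

For independence we use a pencil argument, as in [1]. If some points $P_a\in\Sigma_a$ $(1\le a\le m)$ were dependent, they would lie in a subspace $S$ of codimension two. Consider the $q+1$ hyperplanes through $S$.

If one of them contains a point $Q\in\Sigma_a\setminus S$, then it contains the line $P_aQ$ and is determined by that line. So at most
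$$m\,\frac{q-1}{r-1}+o(q)=o(q)$$
of these hyperplanes meet $D\setminus S$. Some hyperplane $H$ therefore has $D\cap H\subseteq S$, contrary to Lemma 2.1. ∎

*Proof of Theorem 1.4.* For large $q$ we have
$$m\theta=mq+O(q/r)\le mq+q^{1-1/m+\varepsilon}.$$
If $m$ independent subgeometries exist, their union gives a minimal code of length $m\theta$, and by Theorem 1.3 no minimal code is shorter. If they do not exist, Theorem 1.3 excludes every length up to $mq+q^{1-1/m+\varepsilon}$. ∎

## 5. Applications

The first application is to dimension four.

*Proof of Corollary 1.5.* Let $q=r^3$. Theorem 1.4 gives $n(4;q)\ge3(r^3+r^2+r+1)$, and Lemma 1.2 gives the reverse inequality. By Theorem 1.3, the columns of a minimal code of this length contain three independent subgeometries, and these account for all the columns. If $q$ is not a cube, apply the last assertion of Theorem 1.4. ∎

The second application is to codes with prescribed weights, where the bound is attained in every dimension. A code is *projective* if its columns are nonzero and pairwise nonproportional.

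**Theorem 5.1.** *Fix $m\ge2$ and $t\ge1$. Let $r$ be a sufficiently large prime power and $q=r^m$. The least length of a projective $[n,m+1]_q$ code whose nonzero weights all lie in $[\,n-q/\sqrt r,\ n-t\,]$ is $t\theta$. The codes of this length with this property are exactly those defined by $t$ disjoint subgeometries.*

*Proof.* If such a code has length at most $t\theta$, its point set is a $t$-fold blocking set satisfying (4.1). By Theorem 4.3 it is a union of $t$ disjoint subgeometries.

Conversely, $\mathrm{PG}(m,r^m)$ can be partitioned into subgeometries [13, Section 4.3]. By Lemma 2.2(1), any union of $t$ disjoint subgeometries meets each hyperplane in at least $t$ and at most $t(q-1)/(r-1)\le q/\sqrt r$ points. ∎

For $t=m$, these codes have all nonzero weights in $[mq,\,n-m]$. So they satisfy both weight restrictions that Lemmas 1.1 and 2.1 impose on a minimal code. When $q$ is an $m$-th power, any improvement of Theorem 1.4 must therefore use more than those restrictions.

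## 6. Concluding remarks

We have characterized the minimal codes of fixed dimension whose length is close to $(k-1)q$. This gives a lower bound on $n(k;q)$ that is attained for $k=3$ over large square fields and for $k=4$ over large cube fields.

The problem of [14] is not settled in general. Our results require $q$ to be large in terms of $k$, and we have not computed $q_0$ or $\varepsilon$. They do not close the factor of two between the known bounds when $q$ is fixed and $k\to\infty$.

For $k\ge5$ we do not know whether equality can hold in Theorem 1.4. For large $q$, that question is now equivalent to the existence problem raised in [1], since no construction other than $k-1$ independent subgeometries can reach the bound.
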